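\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A rigidity theorem for the zeros of random Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Taylor series with independent coefficients whose zeros are invariant in law under the translations of the plane, or under the automorphisms of the disc. Up to a constant and a random phase, they are the classical flat and hyperbolic Gaussian analytic functions. This uniqueness was previously known among Gaussian functions. We assume nothing about the moments or the distributions of the coefficients.
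\end{abstract}

\subjclass[2020]{Primary: 30B20, Secondary: 60G55, 60E05, 30D35}

\maketitle

\section{Introduction.}

Let $\M$ be the plane $\C$ or the unit disc $\D$, and let $\mathcal G$ be, respectively, the group of translations or the group of conformal automorphisms. For $L>0$ put
\[
K_L(t)=\sum_{n\geqslant0}\kappa_nt^n=
\begin{cases} e^{Lt} & \text{if } \M=\C,\\ (1-t)^{-L} & \text{if } \M=\D.\end{cases}
\]
With independent standard complex Gaussians $\omega_n$, form the series
\begin{equation}\label{gaf}
f_L(z)=\sum_{n\geqslant0}\sqrt{\kappa_n}\,\omega_nz^n .
\end{equation}
The zeros of $f_L$ are a non-empty point process in $\M$ whose law is $\mathcal G$-invariant. These models go back to Kostlan, Bogomolny--Bohigas--Leboeuf, Shub--Smale and Hannay (see \cite{HKPV}, \cite{SodinECM}). By a theorem of Sodin \cite{Sodin}, known as Calabi rigidity, no other invariant process is the zero set of a centered \emph{Gaussian} analytic function (see also \cite{ST} and \cite[Section 2.5]{HKPV}). The proof recovers the covariance kernel from the mean density of the zeros, and then the law of the function from its covariance kernel. Both steps need Gaussianity.

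Can a non-Gaussian series with independent coefficients have invariant zeros? Approximate invariance is common. Ledoan, Merkli and Starr \cite{LMS} showed that if the $\omega_n$ in (\ref{gaf}) are replaced by i.i.d.\ variables with the same first and second moments, then near the boundary of $\M$ the zeros look like those of $f_L$. Exact invariance is also common once the coefficients may be dependent: see Krishnapur \cite{Krishnapur} and Fang, Guo, Hou and Zhou \cite{FGHZ} for natural examples. For independent coefficients we know of no earlier answer, even in the i.i.d.\ case with finite variance. We settle the question for the following class.

\begin{definition}
A random series $F(z)=\sum_{n\geqslant0}\zeta_nz^n$ with independent complex coefficients belongs to $\mathcal S(\M)$ if
\begin{itemize}
\item almost surely $F$ converges in $\M$, has a zero in $\M$, and is not identically zero;
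\item for each $\tau\in\mathcal G$, the zeros of $F\circ\tau$ in $\M$, counted with multiplicity, have the same law as those of $F$.
\end{itemize}
\end{definition}

The $\zeta_n$ may be discrete, non-centered, heavy-tailed and differently distributed. The zeros need not have finite intensity.

\begin{theorem}\label{main}
Let $F$ be a Taylor series with independent coefficients, and let $U$ be uniform on $[0,2\pi]$ and independent of $F$. Then $F\in\mathcal S(\M)$ if and only if
\[
e^{iU}F\eqd c\,f_L
\]
for some constants $c,L>0$.
\end{theorem}

\noindent\textbf{Example.} The phase cannot be omitted. Replace $\omega_0$ by $|\omega_0|$ in (\ref{gaf}). The new series has independent coefficients and is not Gaussian. It has the law of $f_L\cdot\overline{\omega_0}/|\omega_0|$, so it lies in $\mathcal S(\M)$.
\medskip

In terms of point processes, the theorem says that dropping Gaussianity produces no new examples.

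\begin{corollary}\label{process}
If $F\in\mathcal S(\M)$, then the zeros of $F$ have the law of the zeros of some $f_L$. In particular, a homogeneous Poisson process in $\C$ is not the zero set of a Taylor series with independent coefficients.
\end{corollary}

For weighted i.i.d.\ coefficients the phase disappears, and we obtain a characterization of the Gaussian law.

\begin{corollary}\label{iid}
Let $\xi_n$ be i.i.d.\ and let $a_n\in\C$ be arbitrary. Then $\sum a_n\xi_nz^n\in\mathcal S(\M)$ if and only if $\xi_0$ is a positive multiple of a standard complex Gaussian and $|a_n|=c\sqrt{\kappa_n}$ for some $c,L>0$.
\end{corollary}

Peres and Vir\'ag \cite{PV} proved that the zeros of $\sum\omega_nz^n$ form the determinantal process with the Bergman kernel $\pi^{-1}(1-z\bar w)^{-2}$. Abreu \cite{Abreu} has recently shown that, among Gaussian analytic functions, this is essentially the only one whose zeros are determinantal with a Hermitian kernel. Theorem \ref{main} gives a converse of another kind.

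\begin{corollary}\label{bergman}
Let $F$ have independent coefficients. Its zeros in $\D$ form the Bergman determinantal process if and only if $e^{iU}F\eqd c\sum\omega_nz^n$ for some $c>0$.
\end{corollary}

\subsection{Outline of the proof}

Fix $\tau\in\mathcal G$. We can couple $F$ with a copy $\widetilde F$ that has the same zeros as $F\circ\tau$, so that
\begin{equation}\label{H}
H=\log|\widetilde F|-\log|F\circ\tau|
\end{equation}
is a random harmonic function. The main task is to show that $H$ is deterministic. This is a weak form of the statement that the zeros determine $|F|$. Such reconstruction theorems were proved for the hyperbolic $f_L$ in \cite[Theorem 6]{PV}, and for the functions of \cite{FGHZ} in that paper.

We first show that $\log|F(z)|$ stays within a tight error of its median, uniformly in $z$ (Lemmas \ref{two}--\ref{growth}). In the plane this also gives a growth bound which makes $H$ a polynomial. In the disc we need in addition that $F$ is rarely very small (Lemmas \ref{blocks} and \ref{UI}), and then $H$ is the Poisson integral of its boundary values. In both cases a zero--one argument shows that $H$ is deterministic.

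It follows that a normalization of $|F|$ is an invariant random field. Its mean square on large circles obeys a law of large numbers. As in a theorem of Raikov \cite[\S28]{GK}, this forces the Lindeberg condition. So $F$ is asymptotically Gaussian near the boundary, as in \cite{LMS}, and invariance carries this back to the origin.

\medskip
\noindent\textbf{Notation.} We write $Z(f)$ for the zeros of $f$, regarded as a counting measure with the vague topology. The notation $X=O_P(a)$ means that the family $X/a$ is tight. The mean over the circle $|z|=r$ is $\oint_r$. The $\eps_n$ are independent uniform signs, independent of everything else. Constants $c,C$ and implied constants may depend on the law of $F$ and on $\tau$.

\section{Lemmata}

We use three known results.

\begin{itemize}
\item[(A)] \cite[Theorem 4.1.9]{Hormander} Let $v_k$ be subharmonic in a domain and locally uniformly bounded above. Either $v_k\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic $v$. Along that subsequence $\limsup v_k\leqslant v$ everywhere.
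\item[(B)] \cite{Esseen} For $(b_n)\in\ell^2$, $a\in\C$ and $t>0$,
\[
\PP\Big(\Big|a+\sum\eps_nb_n\Big|\leqslant t\Big)\ll\Big(\sum\min(1,|b_n|^2/t^2)\Big)^{-1/2}.
\]
(The complex case follows from the real one by taking real or imaginary parts.)
\item[(C)] \cite{NNS} If $\sum|b_n|^2=1$ and $p\geqslant1$, then $\E\oint_1\big|\log|\sum\eps_nb_nz^n|\big|^p\ll_p1$.
\end{itemize}

\begin{lemma}\label{two}
Let $X=x+\sum\eps_nx_n$ and $Y=y+\sum\eps_ny_n$ have deterministic complex coefficients, with $\E|X|^2=\E|Y|^2=1$. Then $\PP(|X|\geqslant1/2)\geqslant3/16$. If $\min(|x_n|,|y_n|)\leqslant1/10$ for all $n$, then $\PP(|X|\geqslant c,\,|Y|\geqslant c)\geqslant c$ for an absolute $c>0$.
\end{lemma}

\begin{proof}
Attaching one extra random sign to both $x$ and $y$ does not change the law of $(|X|,|Y|)$. The first claim is the Paley--Zygmund inequality, since $\E|X|^4\leqslant3$. Put $p=|xy|$. By Cauchy--Schwarz $\sum|x_ny_n|\leqslant1-p$, and by hypothesis $\sum|x_ny_n|^2\leqslant1/50$. Hence
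\begin{align*}
\E|XY|^2&=1+\Big|x\bar y+\sum x_n\bar y_n\Big|^2+\Big|xy+\sum x_ny_n\Big|^2-2p^2-2\sum|x_ny_n|^2\\
&\geqslant1+2(2p-1)_+^2-2p^2-\tfrac1{25}\geqslant\tfrac13-\tfrac1{25}.
\end{align*}
Khintchine's inequality gives $\E|XY|^4\ll1$, so $\PP(|XY|\geqslant1/4)\gg1$. It remains to discard the event $\max(|X|,|Y|)>A$, of probability at most $2/A^2$, for a large constant $A$.
\end{proof}

In the next two lemmas $\Omega$ is $\C$ or the half-plane $\re u<1$, and
\[
f_k^\pm(u)=M_k(u)\pm\sum_n\eps_nb_{k,n}e^{\lambda_{k,n}u},\qquad
\psi_k(x)=\frac12\log\sum_n|b_{k,n}|^2e^{2\lambda_{k,n}x}.
\]
Only the signs are random. The $M_k$ are holomorphic in $\Omega$, the $\lambda_{k,n}$ are real, and $\psi_k$ is finite on $\Omega\cap\mathbb R$. We assume that $f_k^\pm\not\equiv0$ almost surely, and that $(Z(f_k^+),Z(f_k^-))$ converges in law to a pair $(Z^+,Z^-)$ of point processes in $\Omega$. The function
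\[
W_k(u)=\tfrac12\log\E|f_k^+(u)|^2=\tfrac12\log\big(|M_k(u)|^2+e^{2\psi_k(\re u)}\big)
\]
is smooth and subharmonic. Let $\mu_k=\Delta W_k/2\pi$.

\begin{lemma}\label{mass}
The measures $\mu_k$ are uniformly bounded on each compact subset of $\Omega$.
\end{lemma}

\begin{proof}
Suppose not. Along a subsequence, there is a disc $B_0$ with closure in $\Omega$ such that $\mu_k(\frac12B_0)\to\infty$. Let $d(a)$ be the distance from $a$ to $\partial B_0$. Choose $a\in B_0$ maximizing $d(a)\mu_k(B(a,d(a)/10))$, and put $B_k=B(a,d(a)/10)$. Then $\Lambda_k=\mu_k(B_k)\to\infty$. By maximality, a disc of radius $d(a)/20$ centered in $4B_k$ has mass at most $2\Lambda_k$. Hence $\mu_k(4B_k)\ll\Lambda_k$.

Change variables so that $B_k=\D$, and let $Q=4\D$. In $Q$ write
\[
W_k=\re\gamma_k+\Lambda_kP_k,\qquad P_k(u)=\frac1{\Lambda_k}\int_Q\log|u-w|\,d\mu_k(w),
\]
with $\gamma_k$ holomorphic. We have $P_k\leqslant C$. Along a subsequence $P_k\to P$ in $L^1(Q)$ and almost everywhere. The limit $P$ is subharmonic with Riesz mass at least $1$ on $\overline\D$, so it is not harmonic.

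Call a sequence $g_k$ of holomorphic functions in $Q$, indexed by any subsequence, \emph{admissible} if the number of zeros of $g_k$ and the integral $\int_Q|g_k|^2e^{-2W_k}$ are bounded. The functions $v_k=(\log|g_k|-\re\gamma_k)/\Lambda_k$ are then locally bounded above, $\Delta v_k\to0$, and $\int_Q(v_k-P_k)_+\to0$. By (A), either $v_k\to-\infty$, or a subsequence converges to a harmonic function $v\leqslant P$. For any $\eta>0$, the function $f_k^+$ satisfies the two bounds, with constants independent of $k$, with probability at least $1-\eta$.

Let $S\subset Q$ have positive area. By Lemma \ref{two} and Fubini's theorem, with probability $\gg1$ we have $|f_k^+|\geqslant\frac12e^{W_k}$ on a fixed proportion of $S$. We may therefore choose signs for each $k$ so as to get an admissible sequence with this property. Its limit is a harmonic minorant of $P$ which equals $P$ on a subset of $S$ of positive area. Taking $S=Q$ gives a minorant $H_1$. Taking $S=\{H_1<P\}$ gives a second minorant $H_2\neq H_1$.

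For $i=1,2$ choose a density point $u_i$ of the set $\{H_i=P\}$ at which $P_k(u_i)\to H_i(u_i)$. If $v\leqslant P$ is harmonic and $v(u_i)\geqslant H_i(u_i)$, then $v=H_i$. Indeed, otherwise the harmonic function $v-H_i$ would be positive on a set of positive density at $u_i$, whereas it is non-positive on $\{H_i=P\}$. By the last assertion of (A), no admissible sequence can satisfy
\begin{equation}\label{both}
|g_k(u_1)|\gg e^{W_k(u_1)}\quad\text{and}\quad|g_k(u_2)|\gg e^{W_k(u_2)}.
\end{equation}

Any sequence of non-zero single terms $b_{k,n}e^{\lambda_{k,n}u}$ is admissible. So for large $k$ the variables $f_k^+(u_i)e^{-W_k(u_i)}$, $i=1,2$, satisfy the second hypothesis of Lemma \ref{two}. That lemma lets us choose signs for which $f_k^+$ is admissible and satisfies (\ref{both}), a contradiction.
\end{proof}

\begin{lemma}\label{normal}
Suppose that almost surely
\begin{equation}\label{good}
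Z^+\neq Z^-,\qquad0\notin Z^+,\qquad\inf\{\re u:u\in Z^+\}=-\infty .
\end{equation}
Then $\psi_k'(1/2)-\psi_k'(0)=O(1)$ and $\log|f_k^+(0)|=\psi_k(0)+O_P(1)$.
\end{lemma}

\begin{proof}
Let $Q\supset[-\frac12,\frac12]$ be an open rectangle with sides parallel to the axes and closure in $\Omega$. Take it so large that $Z^+$ and $Z^-$ differ in $Q$ with positive probability. By Lemma \ref{mass} there are holomorphic $\gamma_k$ in $Q$ such that $W_k-\re\gamma_k$ is bounded above and bounded in $L^1(Q)$.

Suppose that $\psi_k(\re u)-\re\gamma_k(u)\to-\infty$ locally uniformly along a subsequence. Along a further subsequence $M_ke^{-\gamma_k}$ tends to a holomorphic function which is not identically zero, and both $f_k^\pm e^{-\gamma_k}$ tend to it in probability. By Hurwitz's theorem $Z^+=Z^-$ in $Q$, a contradiction. So by (A) the functions $\psi_k(\re u)-\re\gamma_k(u)$ are bounded in $L^1_{\rm loc}(Q)$. Their Laplacians $\psi_k''(\re u)$ thus have locally bounded mass, which proves the first claim.

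Put $\ell_k(u)=\psi_k(0)+\psi_k'(0)u$. We have just shown that $\psi_k(\re u)-\re\ell_k(u)$ is locally bounded. So the harmonic functions $\re(\gamma_k-\ell_k)$ are bounded in $L^1_{\rm loc}(Q)$, hence locally bounded. As $Q$ is arbitrarily large, the functions
\[
g_k=f_k^+e^{-\ell_k}=M_ke^{-\ell_k}+\sum_n\eps_n\beta_{k,n}e^{\alpha_{k,n}u},\qquad\sum_n|\beta_{k,n}|^2=1,\quad\alpha_{k,n}\in\mathbb R,
\]
have locally bounded second moments in $\Omega$. They are therefore tight for locally uniform convergence. Let $(G,Z^+)$ be a subsequential limit in law of $(g_k,Z(g_k))$. On the event $G\not\equiv0$ we have $Z(G)=Z^+$, so $G(0)\neq0$. It remains to prove that $\PP(G\equiv0)=0$.

Otherwise $\PP(|g_k(0)|\leqslant t_k)\gg1$ for some $t_k\to0$. By (B) there is a fixed $J$ such that $\sum|\beta_{k,n}|^2\to0$ once the $J$ largest terms are removed. By H\"older's inequality the corresponding sum $\sum|\beta_{k,n}|^2e^{2\alpha_{k,n}x}$ also tends to zero, locally uniformly in $x$. Each of the $J$ removed terms is locally bounded, so along a subsequence it converges to $\beta_je^{\alpha_ju}$ with $\alpha_j$ real. Thus
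\[
G\eqd M+\sum_{j\leqslant J}\eps_j\beta_je^{\alpha_ju},\qquad\sum_{j\leqslant J}|\beta_j|^2=1,
\]
with $M$ deterministic. This vanishes identically for some choice of signs. So $M$, and hence $G$, is a finite exponential sum with real exponents. With positive probability $G\not\equiv0$, and then $G$ has no zeros in some left half-plane. This contradicts (\ref{good}).
\end{proof}

From now on $F\in\mathcal S(\M)$. The set of points that are zeros of $F$ with positive probability is countable and $\mathcal G$-invariant, hence empty. Let $F^*=\sum\zeta_n^*z^n$ be an independent copy of $F$. Almost surely $Z(F)$ and $Z(F^*)$ are disjoint and non-empty, so $F\neq F^*$. Put
\[
d_n=\frac{\zeta_n-\zeta_n^*}2,\qquad\sigma(r)^2=\sum|d_n|^2r^{2n},\qquad\nu(r)=\frac{r\sigma'(r)}{\sigma(r)},
\]
\[
F^\pm(z)=\frac{F(z)+F^*(z)}2\pm\sum\eps_nd_nz^n .
\]
Changing the sign $\eps_n$ exchanges $\zeta_n$ and $\zeta_n^*$. Hence $(F^+,F^-)\eqd(F,F^*)$, and the two pairs have the same $\sigma$.

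The local scale at radius $r$ is $h(r)=1/r$ in the plane and $h(r)=\log(1/r)$ in the disc. Write $r_+=re^{h(r)/2}$. Take $\Omega=\C$ in the plane and $\Omega=\{\re u<1\}$ in the disc. Suppose that $w_k=r_ke^{i\theta_k}$ leaves every compact subset of $\M$ and that $\theta_k\to\theta$. Define $\pi_k:\Omega\to\M$ by
\[
\pi_k(u)=w_ke^{h(r_k)u}.
\]
Let $\tau_k(z)$ be $z-w_k$, respectively $e^{-i\theta_k}(z-w_k)/(1-\bar w_kz)$. Then $\tau_k\circ\pi_k$ converges locally uniformly to $\pi_\infty(u)=e^{i\theta}u$, respectively $u/(2-u)$, which maps $\Omega$ conformally onto $\M$. By invariance and Hurwitz's theorem,
\begin{equation}\label{limit}
Z(F\circ\pi_k)\longrightarrow Z(F\circ\pi_\infty)\quad\text{in law}.
\end{equation}
The limit process is non-empty. It is invariant under translations, respectively under all automorphisms of $\Omega$, including the dilations about $1$. So the infimum of the real parts of its points is $-\infty$ almost surely. In particular $F$ has infinitely many zeros.

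\begin{lemma}\label{tight}
Uniformly for $w\in\M$ with $r=|w|\geqslant1/2$,
\[
\log|F(w)|=\log\sigma(r)+O_P(1),\qquad\nu(r_+)-\nu(r)=O_P(1/h(r)).
\]
\end{lemma}

\begin{proof}
Put $T(w)=\big|\log(|F^+(w)|/\sigma(r))\big|+h(r)(\nu(r_+)-\nu(r))$. Both terms are non-negative. Since $T$ is finite and continuous in probability, it is tight on compact sets. If the lemma fails, there is thus a sequence $w_k$ as above with $\PP(T(w_k)>k)\gg1$.

Let $\Pi_k$ be the conditional law, given $(F,F^*)$, of
\[
\big(Z(F^+\circ\pi_k),\ Z(F^-\circ\pi_k),\ T(w_k)\big),
\]
the last coordinate being taken in $[0,\infty]$. By (\ref{limit}) the measures $\E\Pi_k$ are tight. So along a subsequence the random measures $\Pi_k$ converge in law to some $\Pi$, and $\E\Pi_k\to\E\Pi$. Under $\E\Pi$ the first two coordinates are independent copies of $Z(F\circ\pi_\infty)$, so they satisfy (\ref{good}). The third is infinite with positive probability. Hence the support of the law of $\Pi$ contains a measure $\Pi_0$ with these same two properties.

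Now choose, for each $k$, a typical value of $(F,F^*)$ in such a way that the corresponding measures $\Pi_k$ tend to $\Pi_0$. Lemma \ref{normal} applies to $f_k^\pm=F^\pm\circ\pi_k$, for which $\psi_k(x)=\log\sigma(r_ke^{h(r_k)x})$. It shows that the third coordinate is finite $\Pi_0$-almost surely, a contradiction.
\end{proof}

Let $m(z)$ be the least median of $\log|F(z)|$. This is a locally bounded Borel function on $\M$. Put
\[
X(z)=\log|F(z)|-m(z),\qquad s(r)=e^{m(r)}.
\]

\begin{lemma}\label{growth}
The following hold uniformly for $z\in\M$ and radii $r\geqslant1/2$.
\begin{enumerate}
\item $X(z)=O_P(1)$, $m(z)=m(|z|)+O(1)$ and $\log\sigma(r)=m(r)+O_P(1)$. Moreover $s(r)\ll s(r')$ for $r\leqslant r'$.
\item In the plane $m(r)=O(r^2)$. In the disc $m(\sqrt r)=m(r)+O(1)$.
\item $\|F\|_{L^2(\varpi)}=O_P(s(r))$, uniformly over probability measures $\varpi$ on $|z|\leqslant r$.
\end{enumerate}
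\end{lemma}

\begin{proof}
(1) By Lemma \ref{tight}, $\log|F(z)|-\log|F^*(z)|=O_P(1)$. The symmetrization inequality for medians gives $X(z)=O_P(1)$. The other claims follow from Lemma \ref{tight} and the monotonicity of $\sigma$.

(2) Write $h=h(r)$. As $\log\sigma$ is convex in $\log r$, the number $\log\sigma(r_+)-\log\sigma(r)$ lies between $h\nu(r)/2$ and $h\nu(r_+)/2$. Put $a(r)=2(m(r_+)-m(r))/h$. By (1) and Lemma \ref{tight}, both $\nu(r)$ and $\nu(r_+)$ equal $a(r)+O_P(1/h)$. Applying this at $r_+$ as well, we find $a(r_+)-a(r)=O(1/h)$.

Iterate the map $r\mapsto r_+$, starting from $\rho_1=1/2$. In the plane $\rho_j\asymp j$, so $a(\rho_j)\ll j^2$ and $m(\rho_{j+1})-m(\rho_j)\ll j$. In the disc $\rho_{j+1}=\sqrt{\rho_j}$ and $1/h(\rho_j)\asymp2^j$, so $a(\rho_j)\ll2^j$ and $m(\rho_{j+1})-m(\rho_j)\ll1$. Intermediate radii are covered by the last claim in (1).

(3) Write $s=s(r)$ and let $0<\eta<1/4$. Averaging over the signs gives $\|F^+-F^-\|=O_P(\sigma(r))$. So there is $A=A(\eta)$ such that $\PP(\|F-F^*\|>As)\leqslant\eta$, and $\PP(|F(z)|>As)\leqslant\eta$ for all $|z|\leqslant r$. Fix a value $f$ of $F^*$ for which the event $E=\{\|F-f\|\leqslant As\}$ has probability at least $1-\eta$. Then
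\[
A^2s^2\geqslant\int\E\big[\mathbf 1_E|F-f|^2\big]\,d\varpi\geqslant\frac12\int(|f|-As)_+^2\,d\varpi .
\]
Hence $\|f\|\leqslant3As$, and $\|F\|\leqslant4As$ on $E$.
\end{proof}

The next two lemmas concern the disc. For real $N\geqslant2$ write $s_N=s(e^{-1/N})$. By Lemma \ref{growth}, $s_{2N}\asymp s_N$ and $1\ll s_N\ll N^C$.

\begin{lemma}\label{blocks}
Let $\M=\D$. There is an integer $B\geqslant2$ such that for all $N\geqslant B$,
\[
\sum_{N/B\leqslant n<BN}\E\min\big(1,|d_n|^2/s_N^2\big)\geqslant1/B .
\]
\end{lemma}

\begin{proof}
Suppose that for each $B=k$ the inequality fails at some $N=N_k\geqslant k$. Put $G_k(u)=F(e^{(u-1)/N})/s_N$ for $u\in\Omega$, and define $G_k^*$ likewise from $F^*$. By Lemma \ref{growth} these functions are tight for locally uniform convergence. Along a subsequence they converge in law to independent copies $G,G^*$, with $G(0)\neq0$ almost surely. By (\ref{limit}), $Z(G)$ is infinite and its law is invariant under the automorphisms of $\Omega$.

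Let $0<\eta<1$ and fix $u$ with $\re u\leqslant1-\eta$. Consider
\[
\sum_n|d_n|^2\big|e^{n(u-1)/N}-e^{-n/N}\big|^2 .
\]
The terms $n<N/k$ contribute $\ll_uk^{-2}\sigma(e^{-1/N})^2$. The terms $n\geqslant kN$ contribute at most $4e^{-\eta k}\sigma(e^{-\eta/2N})^2$. Divided by $s_N^2$, both contributions tend to zero in probability, and by our assumption so does that of the remaining terms. Averaging over the signs, we see that $(G_k-G_k^*)(u)-(G_k-G_k^*)(0)\to0$ in probability. Thus $G-G^*$ is almost surely a constant function.

Fixing a typical value $g$ of $G^*$, we find that $G-g$ is almost surely constant. Hence $g$ is constant on $Z(G)$. By invariance, almost surely $g\circ\tau$ is constant on $Z(G)$ for a countable dense set of automorphisms $\tau$, and so for all of them. Take two distinct zeros of $G$, and let $\tau$ run over the automorphisms fixing the first. Then $g$ is constant on a circle through the second. So $g$ and $G$ are constant, which is impossible since $G$ has a zero and $G(0)\neq0$.
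\end{proof}

Let $\mathcal A_r$ denote the mean with respect to area over the annulus $r\leqslant|z|\leqslant\sqrt r$. The last step of the next proof removes finitely many targets by a differential operator. This idea comes from the proof of Nevanlinna's second main theorem \cite[Chapter 2]{Hayman} and its extension by Chuang \cite{Chuang}.

\begin{lemma}\label{UI}
Let $\M=\D$. For each $\eta>0$,
\begin{equation}\label{ui}
\lim_{T\to\infty}\limsup_{r\to1}\PP\Big(\mathcal A_r\big((|X|-T)_+\big)>\eta\Big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $r=e^{-1/N}$, $\ell=\log N$ and $Y=\log^+(s_N/|F|)$. On the annulus $m=\log s_N+O(1)$, and $\mathcal A_r(|F|^2)=O_P(s_N^2)$ by Lemma \ref{growth}. It therefore suffices to prove that
\begin{equation}\label{split}
\mathcal A_r(Y^2\mathbf 1_{Y\leqslant\ell})=O_P(1),\qquad\mathcal A_r(Y\mathbf 1_{Y>\ell})\to0\ \text{ in probability}.
\end{equation}

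\emph{Moderately small values.} Let $1\leqslant t\leqslant\ell$ and $I=\lfloor ct\rfloor$, with $c$ small. Apply Lemma \ref{blocks} at the scales $N_i=NB^{1-2i}$, $1\leqslant i\leqslant I$. The corresponding blocks of indices are disjoint and lie below $N$, and $s_{N_i}\geqslant e^{-Ci}s_N$. Let $S$ be the sum over these blocks of the variables $\min(1,|d_n|^2/s_{N_i}^2)$. They are independent and lie in $[0,1]$, and $\E S\geqslant I/B$. If $\sigma(r)<e^{-t/2}s_N$ then $S\leqslant1$. Hence
\[
\PP\big(\sigma(r)<e^{-t/2}s_N\big)\leqslant e\,\E e^{-S}\leqslant e^{1-I/2B}.
\]
At each point $z$ we have
\[
\PP(Y(z)>t)^2\leqslant\PP\big(|F(z)-F^*(z)|<2e^{-t}s_N\big)=\PP\Big(\Big|\sum\eps_nd_nz^n\Big|<e^{-t}s_N\Big).
\]
Apply (C) on each circle, conditionally on the $d_n$, and use Cauchy--Schwarz. For every $p$ we obtain
\begin{equation}\label{shallow}
\E\,\mathcal A_r(\mathbf 1_{Y>t})\ll_pt^{-p}\qquad(1\leqslant t\leqslant\ell).
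\end{equation}
This proves the first half of (\ref{split}).

\emph{Very small values.} We may replace $F$ by $F^+$ in the definition of $Y$. Let $q=\lceil3\log\ell\rceil$. With probability tending to $1$, the pair $(F,F^*)$ has the following properties:
\begin{itemize}
\item[(i)] $\min(|\zeta_0|,|\zeta_0^*|)\geqslant1/N$ and $\sum(|\zeta_n|+|\zeta_n^*|)r^{n/8}\leqslant N^C$;
\item[(ii)] there are indices $1\leqslant n_1<\dots<n_q\leqslant\ell^C$ with $|d_{n_j}|\geqslant1/N$.
\end{itemize}
Property (i) follows from $\zeta_0\neq0$ and Lemma \ref{growth}(3). For (ii), apply Lemma \ref{blocks} to the blocks $[B^{2i},B^{2i+2})$ with $0\leqslant i<3Bq$. Each summand there is at most $\PP(|d_n|\geqslant1/N)+O(N^{-2})$. So the expected number of suitable indices is at least $2q$, and Chebyshev's inequality applies.

Condition on such a pair $(F,F^*)$ and on all signs except $\eps=(\eps_{n_1},\dots,\eps_{n_q})$. Then $F^+$ is uniformly distributed over $2^q$ functions $F_\eps$. Put
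\[
b(z)=\min\Big(1,\ \min_{\delta\in\{0,\pm1\}^q,\ \delta\neq0}\Big|\sum_j\delta_jd_{n_j}z^{n_j}\Big|\Big).
\]
There are $\ell^{O(1)}$ polynomials here, each of degree at most $\ell^C$ and with leading coefficient of modulus at least $1/N$. Factoring them gives $\mathcal A_r(\log^2b)\leqslant\ell^{O(1)}$. Now
\[
Y\leqslant\log^+s_N+\log(1/b)+\log^+(b/|F^+|).
\]
By Cauchy--Schwarz and (\ref{shallow}), with $t=\ell$ and $p$ large, the contribution of the first two terms to $\mathcal A_r(Y\mathbf 1_{Y>\ell})$ tends to zero in probability. Two distinct $F_\eps$ differ at $z$ by at least $2b(z)$, so the third term is non-zero at $z$ for at most one $\eps$. Its expectation over $\eps$ is thus at most $2^{-q}\max_\eps\log^+(1/|F_\eps|)$. Since $2^{-q}q\ell\to0$, it is enough to prove that
\begin{equation}\label{maximal}
\mathcal A_r\Big(\max_\eps\log^+\frac1{|F_\eps|}\Big)\ll q\ell .
\end{equation}

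Put $F_{\eps,0}=F_\eps$ and $F_{\eps,j}=zF_{\eps,j-1}'-n_jF_{\eps,j-1}$. The $j$-th step kills the monomial $z^{n_j}$, so $R=F_{\eps,q}$ does not depend on $\eps$. By (i), each $f=F_{\eps,j}$ satisfies $|f(0)|\geqslant1/N$, and $\log|f|\leqslant Cq\ell$ on $|z|\leqslant r^{1/4}$. By Jensen's formula, $\oint_\rho|\log|f||\ll q\ell$ for $\rho\leqslant r^{1/4}$, and $f$ has $O(Nq\ell)$ zeros $a$ in the disc $|z|<r^{3/8}$. Differentiating the Poisson--Jensen formula for that disc gives
\[
\Big|\frac{f'(z)}{f(z)}\Big|\ll N^2q\ell+\sum_a\frac1{|z-a|}\qquad(|z|\leqslant\sqrt r).
\]
Consequently $\Sigma=\sqrt N+\sum_{\eps,j}|F_{\eps,j}'/F_{\eps,j}|^{1/2}$ satisfies $\mathcal A_r(\Sigma)\leqslant N^{O(1)}$. Each ratio $|F_{\eps,j}/F_{\eps,j-1}|$ is at most $\Sigma^2$, so
\[
\max_\eps\log^+\frac1{|F_\eps|}\leqslant\log^+\frac1{|R|}+2q\log\Sigma .
\]
Averaging, and using the concavity of the logarithm, we get (\ref{maximal}).
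\end{proof}

We return to both geometries. The last lemma is a mixing property in the sense of R\'enyi \cite{Renyi}.

\begin{lemma}\label{mixing}
Let $z_j$ leave every compact subset of $\M$. Then $m(z_j)\to\infty$. If $\varphi$ is bounded and uniformly continuous, and $W$ is a bounded random variable on the same probability space as $F$, then
\[
\E[W\varphi(X(z_j))]-\E W\cdot\E\varphi(X(z_j))\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
In the plane, Lemma \ref{growth}(3) gives $|\zeta_n|r^n=O_P(s(r))$ for each $n$. As $F$ is not a polynomial, $s(r)$ grows faster than any power of $r$. In the disc, Lemma \ref{blocks} gives $\sum\E\min(1,|d_n|^2)=\infty$. So $\sigma(r)\to\infty$ almost surely, and $s(r)\to\infty$.

In both cases, since $X(z_j)$ is tight, deleting the first $n$ terms of $F$ changes $X(z_j)$ by an amount tending to zero in probability. This proves the claim when $W$ is a function of $\zeta_0,\dots,\zeta_{n-1}$. In general, replace $W$ by $\E[W\mid F]$ and approximate it in $L^1$ by such functions.
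\end{proof}

\section{Proof of the ``rigidity theorem''}

If $e^{iU}F\eqd cf_L$ then $Z(F)\eqd Z(f_L)$, and so $F\in\mathcal S(\M)$. Conversely, let $F\in\mathcal S(\M)$ and fix $\tau\in\mathcal G$. Since $Z(F\circ\tau)\eqd Z(F)$, an extension of the probability space carries a function $\widetilde F\eqd F$ with $Z(\widetilde F)=Z(F\circ\tau)$. Put $\widetilde X=\log|\widetilde F|-m$. The harmonic function (\ref{H}) is then
\begin{equation}\label{HX}
H=\widetilde X-X\circ\tau+m-m\circ\tau .
\end{equation}
We show that $H$ is deterministic, first in the plane and then in the disc, and then deduce the theorem. Both cases use the following fact.

\begin{itemize}
\item[$(*)$] Suppose that $z_j$ leaves every compact subset of $\M$, that the $c_j$ are constants, and that $H(z_j)-c_j$ converges almost surely to a finite limit $Y$. Then $Y$ is almost surely constant.
\end{itemize}

To prove it, note that $\widetilde X(z_j)$ and $X(\tau z_j)$ are tight. Along a subsequence their characteristic functions converge to characteristic functions $\chi_1$ and $\chi_2$. By (\ref{HX}) we may also assume that $\widetilde X(z_j)-X(\tau z_j)\to Y+a$ almost surely, for a constant $a$. Apply Lemma \ref{mixing} to $\widetilde F$ and to $F$. For each bounded $W$ and real $t$,
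\[
\chi_1(t)\,\E W=\lim_{j\to\infty}\E\big[We^{it\widetilde X(z_j)}\big]=\chi_2(t)\,\E\big[We^{it(Y+a)}\big].
\]
For small $t$ we have $\chi_2(t)\neq0$, so $e^{itY}$ is almost surely constant. This proves $(*)$.

\subsection{The plane}

By Lemma \ref{growth}, $\max_{|z|\leqslant r}\log^+|F(z)|=O_P(r^2)$, and the same holds for $\widetilde F$ and $F\circ\tau$. Jensen's formula then gives $\oint_r|H|=O_P(r^2)$. Hence $H$ is almost surely a harmonic polynomial of degree at most $2$.

Let $H^*$ be an independent copy of $H$. By (\ref{HX}), $H(z)-H^*(z)=O_P(1)$ uniformly in $z$. Letting $z\to\infty$ along rays, we see that the polynomial $H-H^*$ is constant. Thus $H-H(0)$ is deterministic. Applying $(*)$ with $z_j=j$ and $c_j=H(j)-H(0)$ shows that $H(0)$ is deterministic too.

\subsection{The disc}

Since $1-|\tau z|\asymp1-|z|$, Lemma \ref{growth} shows that $m-m\circ\tau$ is bounded. The image under $\tau$ of the annulus $r\leqslant|z|\leqslant\sqrt r$ is covered by boundedly many annuli of the same type and comparable width, and $|\tau'|\asymp1$. So by (\ref{HX}), the relation (\ref{ui}) holds with $H$ in place of $X$.

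The function $(|H|-T)_+$ is subharmonic. As $r\to1$, its means $\mathcal A_r$ therefore tend to $\sup_{\rho<1}\oint_\rho(|H|-T)_+$. This supremum decreases in $T$, and by (\ref{ui}) it tends to zero almost surely. Thus the functions $H(\rho e^{i\theta})$, $\rho<1$, are almost surely uniformly integrable in $\theta$, and $H$ is the Poisson integral of its radial limits.

By Fubini's theorem, for almost every $\theta$ the radial limit at $e^{i\theta}$ exists and is finite almost surely. By $(*)$ it is deterministic. Hence so is $H$.

\subsection{Identification of the function}

In both geometries we now know that $|F\circ\tau|e^H\eqd|F|$ as random functions, with $H$ deterministic and harmonic. Comparing medians gives $H=m-m\circ\tau$. Hence the law of the field
\[
V=|F|e^{-m}
\]
is $\mathcal G$-invariant, and $m-m\circ\tau$ is harmonic for every $\tau\in\mathcal G$.

\medskip
\emph{The median.} The distribution $\Delta m$ in the plane, or $(1-|z|^2)^2\Delta m$ in the disc, is $\mathcal G$-invariant, hence constant. So there are a real number $L$ and a zero-free holomorphic function $g$ such that
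\begin{equation}\label{median}
m(z)=\tfrac12\log K_L(|z|^2)+\log|g(z)|
\end{equation}
almost everywhere. Let $\delta$ be the difference of the two sides. For each $\tau$, the function $\delta-\delta\circ\tau$ is continuous and vanishes almost everywhere. So $\delta$ is constant, and (\ref{median}) holds everywhere.

By Lemma \ref{growth}, $\log|g(z)|=\log|g(|z|)|+O(1)$. Averaging over circles shows that $\log|g|$ is bounded. Since $m\to\infty$, we get $L>0$. Write $K=K_L$. Below, $r$ tends to $\infty$ in the plane and to $1$ in the disc.

\medskip
\emph{The second moment.} Fix $A>0$ and let $V_A=\min(V,A)^2$. By invariance and Lemma \ref{mixing}, the covariance of $V_A(re^{i\theta})$ and $V_A(re^{i\theta'})$ tends to zero whenever $e^{i\theta}\neq e^{i\theta'}$. So $\oint_rV_A\to\E V_A(0)$ in $L^2$. On the other hand $\oint_rV^2=O_P(1)$, by Lemma \ref{growth}. Hence $\E V_A(0)$ is bounded in $A$. It follows that $v=\E V(0)^2$ is finite, and that
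\begin{equation}\label{lln}
\oint_rV^2\longrightarrow v>0\quad\text{in }L^1 .
\end{equation}

Thus $\E|F(z)|^2=vK(|z|^2)|g(z)|^2$. Put $\Phi=\E F$ and $R(t)=\sum\operatorname{Var}(\zeta_n)t^n$. By independence $\E|F(z)|^2=|\Phi(z)|^2+R(|z|^2)$, and polarization gives
\begin{equation}\label{polar}
vK(z\bar w)g(z)\overline{g(w)}=\Phi(z)\overline{\Phi(w)}+R(z\bar w).
\end{equation}
We claim that $g$ is constant. Setting $w=0$ proves this if $\Phi(0)=0$. Otherwise it gives $\Phi=\alpha g+\beta$ with constants $\alpha,\beta$. Then (\ref{polar}) with $w=z$ shows that $|g-c_r|$ is constant on $|z|=r$, where $c_r=\bar\alpha\beta/(vK(r^2)-|\alpha|^2)\to0$. As $|g|\gg1$, the function $g-c_r$ is eventually zero-free. It is therefore constant, by the maximum principle.

After multiplying $F$ by a positive constant we may assume that $\E|F(z)|^2=K(|z|^2)$. Then the variables $\xi_n=\zeta_n/\sqrt{\kappa_n}$ satisfy $\E|\xi_n|^2=1$. Also $|\Phi|$ is radial, so $\Phi$ is a monomial, and $\E\xi_n=0$ for all but at most one $n$.

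\medskip
\emph{The Lindeberg condition.} Let $p_n(r)=\kappa_nr^{2n}/K(r^2)$. These are Poisson or negative binomial probabilities, and $\max_np_n(r)\to0$. Put $Y_n=p_n(r)|\xi_n|^2$. Then $\sum\E Y_n=1$, and (\ref{lln}) says that $\sum Y_n\to1$ in probability. So $\prod\E e^{-Y_n}\to e^{-1}$. As $0\leqslant\E(1-e^{-Y_n})\leqslant p_n(r)$, taking logarithms gives $\sum\E(Y_n-1+e^{-Y_n})\to0$. Therefore
\begin{equation}\label{lindeberg}
\sum_n\E\big[Y_n\mathbf 1_{Y_n>\eta}\big]\longrightarrow0\qquad\text{for each }\eta>0 .
\end{equation}

\medskip
\emph{The Gaussian limit.} In the plane and in the disc respectively, put
\[
\tau_r(z)=z+r,\quad J_r(z)=e^{-Lrz-Lr^2/2};\qquad
\tau_r(z)=\frac{z+r}{1+rz},\quad J_r(z)=\frac{(1-r^2)^{L/2}}{(1+rz)^L}.
\]
A direct computation shows that the functions $e_{n,r}=\sqrt{\kappa_n}\,J_r\cdot(\tau_r)^n$ satisfy
\[
\sum_ne_{n,r}(z)\overline{e_{n,r}(w)}=K(z\bar w),\qquad|e_{n,r}(z)|^2=K(|z|^2)\,p_n(|\tau_r(z)|).
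\]
Consider
\[
G_{r,\theta}(z)=J_r(z)F(e^{i\theta}\tau_r(z))=\sum_n\xi_ne^{in\theta}e_{n,r}(z).
\]
The map $z\mapsto e^{i\theta}\tau_r(e^{-i\theta}z)$ belongs to $\mathcal G$. So the invariance of $V$ gives
\begin{equation}\label{same}
|G_{r,\theta}(\cdot)|\eqd|F(e^{i\theta}\,\cdot)|.
\end{equation}

Let $B_{r,\theta}(z,w)=\sum\E[\xi_n^2]e^{2in\theta}e_{n,r}(z)e_{n,r}(w)$. By Parseval's identity,
\[
\frac1{2\pi}\int_0^{2\pi}|B_{r,\theta}(z,w)|^2\,d\theta\leqslant K(|z|^2)K(|w|^2)\max_np_n(|\tau_r(z)|)\longrightarrow0 .
\]
Fix a countable dense set $S\subset\M$. We can choose a sequence of radii and a single angle $\theta$ such that $B_{r,\theta}(z,w)\to0$ for all $z,w\in S$. The one possible non-centered term of $G_{r,\theta}$ tends to zero. The remaining sum has limiting covariance $K(z\bar w)$ and limiting pseudo-covariance $0$. By (\ref{lindeberg}) it satisfies the Lindeberg condition at each point, hence at each finite set of points. So the finite-dimensional distributions of $G_{r,\theta}$ on $S$ converge to those of $f_L$.

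By (\ref{same}), continuity, and the rotation invariance of $f_L$, we conclude that $|F|\eqd|f_L|$ as random functions. The modulus of a holomorphic function $f$ with $f(0)\neq0$ determines $f\cdot\overline{f(0)}/|f(0)|$. Hence $e^{iU}F\eqd e^{iU}f_L\eqd f_L$. Undoing the normalization of $F$ gives Theorem \ref{main}. \qed

\subsection{The corollaries}

The first assertion of Corollary \ref{process} is immediate. The second holds because the zeros of $f_L$ repel at short distances \cite{HKPV}. Corollary \ref{bergman} follows from \cite{PV} and Theorem \ref{main}, since the intensity of $Z(f_L)$ is proportional to $L$.

In Corollary \ref{iid} the condition is clearly sufficient. Conversely, Theorem \ref{main} shows that $|a_n|$ is a positive multiple of $\sqrt{\kappa_n}$, and that $e^{iU}\xi_0$ and $e^{iU}\xi_1$ are independent rotation-invariant Gaussians. Let $\varphi$ be a bounded real Borel function, let $k\neq0$ be an integer, and put $\Psi(x)=\varphi(|x|)(x/|x|)^k$. The product $\Psi(\xi_0)\overline{\Psi(\xi_1)}$ is unchanged when both variables are multiplied by $e^{iU}$, so its mean is zero. This mean equals $|\E\Psi(\xi_0)|^2$. Hence the law of $\xi_0$ is rotation-invariant, and $\xi_0\eqd e^{iU}\xi_0$ is Gaussian. \qed

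\end{document}
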